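# COLLISIONLESS PHOTON EMISSION FROM BARE QUARK STARS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the thermal photon flux of a bare quark star from the reflection coefficient of its surface, using the linearized Vlasov–Maxwell equations. The method contains Zakharov's mean field bremsstrahlung as a limit, and shows that other mechanisms exceed it at both ends of the spectrum. At low frequencies the nonrelativistic part of the electrosphere radiates through its plasma resonance. For $\alpha^2m_e\ll T\ll\sqrt\alpha\,m_e$ the flux is $68.7\,C\,(T/m_e)^{2/3}$ of the black body flux, and we prove that $0.90<C\le\pi/3$. The spectrum therefore has no plasma cutoff. At $T=100$ eV the full angular integration gives about 12% of the black body flux, four orders of magnitude above the bremsstrahlung estimate. At high frequencies the quark surface itself radiates through the anomalous skin effect. Its emissivity at a few MeV is 0.2–0.3, compared with the accepted $10^{-4}$ or less. We also calculate the transition radiation of the electrons that cross this surface.

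## 1. Introduction

If strange quark matter (SQM) is stable [1], there may be compact stars with an exposed quark surface. Such a surface is covered by a layer of degenerate electrons, the electrosphere [2]. Any search for these stars depends on how brightly the surface shines at a given temperature $T$.

The SQM has a plasma frequency $\omega_p^q\approx20$ MeV. Its emission at lower frequencies was estimated from quark collisions to be at most $10^{-4}$ of the black body flux $F_{bb}$ [3]. Attention therefore turned to pair creation [4] and electron–electron bremsstrahlung [5] in the electrosphere. Zakharov [6] found that both are exceeded at $T\sim0.1$–$1$ MeV by the radiation of electrons deflected by the mean electric field, which gives a flux of order $F_{bb}$. His calculation takes the emission to be local and collinear and the medium to be optically thin. It treats the quark surface as a mirror, and it leaves open the contribution of nonrelativistic electrons at lower $T$.

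Prakapenia and Vereshchagin [7] recently used Zakharov's rate as the only photon source in a cooling calculation. They find a spectral cutoff near 40 keV and an exponentially falling luminosity, so that a cold star becomes dark. For the nonrelativistic electrosphere, Forbes and Zhitnitsky [8] estimated the collisional flux as $(320/\pi^3)\alpha^{5/2}(T/m_e)^{1/4}F_{bb}$. Their spectrum is still used for quark nuggets [9]. Metal-like models of the surface have also been considered [10, 11]. The Drude formula and parameters of [11] give an emissivity below $10^{-3}$.

In this paper we calculate the absorption of an incident wave and apply Kirchhoff's law. This includes reflection, reabsorption and stimulated emission from the start. We obtain three results.

1. A cold bare star radiates a sizable fraction of $F_{bb}$, because every low frequency equals the plasma frequency at some height. The flux is given by Eqs. (13)–(15).
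2. At high frequencies the emissivity is given by Eq. (22). One of its three terms is Zakharov's, which falls as $\omega^{-5/3}$. It is overtaken by the quark surface term, which grows as $\omega^{2/3}$.
3. Between these limits the relativistic electrosphere obeys a similarity law, which explains why the flux found in [6] is of order $F_{bb}$. Here we calculate the absorptivity only at grazing angles.

The underlying effects are known in other fields. Resonance absorption in an inhomogeneous plasma was studied by Denisov and Ginzburg [12]. We describe it by Feibelman's surface length [13], whose local approximation is discussed in [14]. A related problem for the Thomas–Fermi atom was treated hydrodynamically in [15]. The theory of the anomalous skin effect is taken from [16, 17], and radiation of quarks at the boundary of a hot quark–gluon plasma was considered in [18]. To our knowledge neither resonance absorption nor the anomalous skin effect has been included in the emission of a quark star. The kinetic solution (12) with its bounds, and Eqs. (16), (21) and (23), also appear to be new.

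Section 2 sets up the model and Sec. 3 calculates the absorptivities. Section 4 evaluates the formulas and compares them with earlier work, and Sec. 5 concludes. Two derivations are placed in the appendices.

## 2. Basic formulas and approximations

We set $\hbar=c=k_B=1$ and $e^2=4\pi\alpha$. As in [6], the surface is plane, isothermal, unmagnetized and free of ordinary matter, and the electrosphere is described by the Thomas–Fermi model.

Let $A_s$ and $A_p$ be the absorbed fractions of a wave incident at angle $\theta$ to the normal, for the two polarizations. Write $\eta=\cos\theta$. Kirchhoff's law follows from the fluctuation–dissipation theorem and does not require geometrical optics inside the body [19]. It reads

$$
\frac{dF}{d\omega}=\frac{\varepsilon(\omega)\,\omega^3}{4\pi^2(e^{\omega/T}-1)},\qquad
\varepsilon(\omega)=\int_0^1d\eta\,\eta\,(A_s+A_p). \tag{1}
$$

We call $\varepsilon$ the emissivity. For $\varepsilon=1$ one has $F=F_{bb}=\pi^2T^4/60$. In terms of the surface impedances,

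$$
A_s=\frac{4\eta\,\mathrm{Re}Z_s}{|1+\eta Z_s|^2},\qquad
A_p=\frac{4\eta\,\mathrm{Re}Z_p}{|\eta+Z_p|^2}. \tag{2}
$$

The equilibrium distribution $f_0$ depends only on the total energy of an electron. The linearized Vlasov equation then says that its perturbation is $-f_0'$ times the work done by the wave along the unperturbed orbit. The induced current is

$$
\mathbf j=m_D^2\langle\mathbf vW\rangle,\qquad
\frac{dW}{dt}=\mathbf v\cdot\mathbf E,\qquad
m_D^2=\frac{4\alpha p^2}{\pi v}. \tag{3}
$$

Here $p$ and $v$ are the local Fermi momentum and velocity, and the brackets average over directions. The local plasma frequency is $\omega_p=m_Dv/\sqrt3$.

An electron leaves the SQM in equilibrium, with $W=0$. It is turned back by the mean field and thermalizes again inside the star. We label orbits by the conserved tangential momentum $\mathbf p_\parallel$. Let $z$ be the normal coordinate and $u=v_z/v$. Since $d^2p_\parallel=p^2|u|\,d\Omega$,

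$$
m_D^2\,dz\,\frac{d\Omega}{4\pi}=d\Phi\,dt,\qquad d\Phi=\frac{\alpha}{\pi^2}\,d^2p_\parallel . \tag{4}
$$

The chemical potential obeys $\mu''=e^2n$ with $n=p^3/3\pi^2$. In the ultrarelativistic region the solution is [2]

$$
\mu=\frac{\mu_0H}{z},\qquad H=\frac1{\mu_0}\sqrt{\frac{3\pi}{2\alpha}},\qquad m_D^2=\frac6{z^2}. \tag{5}
$$

The quark surface is at $z=H$, where $\mu=\mu_0$. This region ends at $z\sim z_1=\mu_0H/m_e$.

Farther out, $\mu-m_e=m_ev^2/2\propto z^{-4}$, after a shift of the origin of $z$ by an amount of order $z_1$. Poisson's equation then gives $e^2n=10m_ev^2/z^2$, so

$$
v\propto z^{-2},\qquad \omega_p=\frac{\sqrt{10}\,v}{z}\propto z^{-3},\qquad m_D^2=\frac{30}{z^2}. \tag{6}
$$

At the height $z_c$ where $\omega_p=\omega$, the Fermi velocity is

$$
v_c=\left(\frac{3\pi}{4\alpha}\right)^{1/3}\left(\frac{\omega}{m_e}\right)^{2/3},
\qquad\text{and}\qquad \omega z_c=\sqrt{10}\,v_c . \tag{7}
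$$

By low frequencies we mean $\alpha\ll v_c\ll1$, that is, $\alpha^2m_e\ll\omega\ll\sqrt\alpha\,m_e$. The upper limit makes the layer $z\lesssim z_c$ thin compared with the wavelength. The lower limit makes the gas at $z_c$ weakly coupled. It also gives $(\omega/E_F)^2=16\alpha/3\pi v_c\ll1$, where $E_F=m_ev_c^2/2$. For $T\sim\omega$ the gas is thus degenerate and quasiclassical, and its collision rate, of order $\omega(\omega/E_F)^2$, is small. These are the conditions for Eq. (3). In the relativistic region the corresponding condition is $\omega,T\ll\mu$.

## 3. Calculation of $A_s$ and $A_p$

### 3.1 Low frequencies

Take a p-polarized wave proportional to $\exp(i\omega x\sin\theta-i\omega t)$. With $B=B_y$ and $P=ij_z/\omega$, Maxwell's equations are

$$
E_z+P=-B\sin\theta,\qquad
\partial_zB=i\omega E_x-j_x,\qquad
\partial_zE_x=i\omega\eta^2B-i\omega P\sin\theta . \tag{8}
$$

The impedance of the SQM, found in Eq. (18) below, has modulus $2\times10^{-3}\,\omega z_c$. We may therefore put $E_x=0$ on the quark surface.

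We first show that $B$ is constant across the layer. The last equation in (8) gives $E_x\sim\omega zB$. The tangential conductivity is limited by the flight time and is of order $\omega_p^2z/v$. By (6), $j_x\sim v\omega B$. The relative change of $B$ is then of order $\omega\int v\,dz\sim\omega z_1\sim v_c^{3/2}$, which is small. The field $E_x$ adds to $W$ a term odd in $v_x$, which affects $j_z$ only at relative order $(\omega z_c)^2$.

The problem thus reduces to the response of the layer to a uniform displacement $D=E_z+P$. We integrate the last equation in (8) and extrapolate the vacuum field back to the quark surface. This gives

$$
Z_p=-\frac{E_x}{B}=-i\omega d\,\sin^2\theta,\qquad d=\frac1D\int P\,dz . \tag{9}
$$

An s-polarized wave has no normal field, and $A_s$ vanishes at this order.

The deep layers screen $E_z$ and have $P=D$. Continuing the profile (6) down to $z=0$ therefore changes $d$ only by a real length of order $z_1\sim\sqrt{v_c}\,z_c$, which we neglect.

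To find $d$ we use imaginary frequencies, $\omega=is$ with $s>0$, and put $D=1$. For a field $E=E_z$, define $f(t)=v_z(t)E(z(t))$ on each orbit, and set $f=0$ before and after the flight. By Eq. (3) the amplitude of $W$ is $\int_{-\infty}^te^{-s(t-t')}f(t')\,dt'$. This defines a linear operator $P=j_z/s=\chi E$.

If time is counted from the top of the orbit, $f$ is odd. The regions $t>t'$ and $t<t'$ then contribute equally to the double integral below, and Eq. (4) gives

$$
\int E_1\,\chi E_2\,dz
=\int d\Phi\iint dt\,dt'\,f_1(t)\,\frac{e^{-s|t-t'|}}{2s}\,f_2(t')
=\int d\Phi\int\frac{d\Omega'}{2\pi}\,\frac{\hat f_1^*\hat f_2}{s^2+\Omega'^2}. \tag{10}
$$

Here $\hat f(\Omega')$ is the Fourier transform of $f(t)$. Thus $\chi$ is symmetric and nonnegative, and we must solve

$$
E+\chi E=1,\qquad d=\int_0^\infty(1-E)\,dz . \tag{11}
$$

This equation is nonlocal, since near $z_c$ an electron crosses the whole gradient length in a time of order $1/\omega$. Nevertheless, two properties fix $d$ up to a constant.

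First, the profile (6) and its orbits are invariant under $z\to az$, $t\to a^3t$. Hence $d=Cz_s$, where $\omega_p(z_s)=s$ and $C$ is a pure number. In particular $d\propto s^{-1/3}$.

Second, $\mathrm{Re}\,[s/(s^2+\Omega'^2)]>0$ whenever $\mathrm{Re}\,s>0$. By (10), the operator $s(1+\chi)$ then has a strictly positive real part and is invertible. So $d$ is analytic in this half-plane, and we may continue it to $s=-i\omega$:

$$
d(\omega)=C\,z_c\,e^{i\pi/6},\qquad 0.90<C\le\frac\pi3 . \tag{12}
$$

The bounds on $C$ are proved in Appendix A. Equations (2), (7) and (9) now give

$$
A_p=\frac{2y}{1+y+y^2},\qquad y=\frac{b\sin^2\theta}{\cos\theta},\qquad
b=\sqrt{10}\,Cv_c=21.7\,C\left(\frac\omega{m_e}\right)^{2/3}. \tag{13}
$$

At the angle where $y=1$, the layer absorbs two thirds of the wave, whatever the value of $C$.

For the angular integral, write $A_p=(4/\sqrt3)\,\mathrm{Im}\,(1+ye^{-i\pi/3})^{-1}$. Define $w$ by $w/(1-w^2)=be^{-i\pi/3}$ with $|w|<1$. Partial fractions give

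$$
\varepsilon=\frac4{\sqrt3}\,\mathrm{Im}\left\{\frac{1-w^2}{1+w^2}
\left[w^2\ln\frac{1+w}{w}-w-\frac1w-\frac{\ln(1-w)}{w^2}\right]\right\}
=\frac43\,b+O(b^2\ln b). \tag{14}
$$

For $\alpha^2m_e\ll T\ll\sqrt\alpha\,m_e$, the leading term inserted in (1) yields

$$
F=\frac{\sqrt{10}\,C}{3\pi^2}\left(\frac{3\pi}{4\alpha}\right)^{1/3}
\Gamma\!\left(\tfrac{14}3\right)\zeta\!\left(\tfrac{14}3\right)\frac{T^{14/3}}{m_e^{2/3}}
=68.7\,C\left(\frac T{m_e}\right)^{2/3}F_{bb}. \tag{15}
$$

The same argument gives the soft part of the spectrum of a hotter star with $T\ll m_e$. Let $\omega_*$ be the plasma frequency at the height where degeneracy is lost, $n=2(m_eT/2\pi)^{3/2}$. For $\omega\ll\omega_*$ the resonance lies in the Boltzmann tail, where $n=T/2\pi\alpha z^2$ [8] and $\omega_p=\sqrt{2T/m_e}/z$. Equations (9)–(11) hold there with a Maxwellian average and $m_D^2=2/z^2$. The symmetry is now $z\to az$, $t\to at$, so $d\propto1/s$ and

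$$
Z_p=C'\sqrt{\frac{2T}{m_e}}\,\sin^2\theta,\qquad \frac\pi{\sqrt{15}}\le C'\le\frac\pi2 . \tag{16}
$$

These bounds are also proved in Appendix A. This impedance is real and independent of frequency, so the soft spectrum is that of a grey body.

### 3.2 High frequencies

Now let $1/H\ll\omega\ll\mu_0,\omega_p^q$. The electrosphere is nearly transparent, and the wave reaches the SQM. We take the SQM in the normal phase, with massless quarks reflected specularly at the surface.

The wave cannot propagate in the SQM, but it is absorbed there. The field in the skin layer contains wave numbers $q\gg\omega$, and these are Landau damped. For specular reflection the impedances of a half-space with dielectric functions $\epsilon_{T,L}(\omega,q)$ are [17]

$$
Z_s=-\frac{2i\omega}\pi\int_0^\infty\frac{dq_z}{q^2-\omega^2\epsilon_T},\qquad
Z_p=-\frac{2i\omega}\pi\int_0^\infty\frac{dq_z}{q^2}
\left[\frac{q_z^2}{q^2-\omega^2\epsilon_T}-\frac{\sin^2\theta}{\epsilon_L}\right], \tag{17}
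$$

where $q^2=q_z^2+\omega^2\sin^2\theta$. Put $M=\sqrt3\,\omega_p^q$ and $\Lambda^2=\pi M^2/4$. For $q\gg\omega$ the hard dense loop expressions [20] give

$$
\omega^2(1-\epsilon_T)=-\frac{i\Lambda^2\omega}q+\frac{M^2\omega^2}{q^2}+\dots,\qquad
\epsilon_L=1+\frac{M^2}{q^2}+\dots
$$

We set $\omega=is$, $q=(\Lambda^2s)^{1/3}k$ and $\xi=(s/\Lambda)^{2/3}$. Expansion in $\xi$ gives

$$
Z_s=\frac{2\xi}\pi\int_0^\infty dk\left[\frac k{1+k^3}+\frac{4\xi}{\pi(1+k^3)^2}+\dots\right].
$$

On the real axis $\xi=(\omega/\Lambda)^{2/3}e^{-i\pi/3}$. Up to terms $O(\xi^3\ln\xi)$,

$$
Z_s=\frac{4\xi}{3\sqrt3}+\frac{32\,\xi^2}{9\sqrt3\,\pi},\qquad
Z_p=Z_s+\frac{i\omega}M\sin^2\theta . \tag{18}
$$

The first term is the Reuter–Sondheimer impedance [16]. Diffuse reflection would multiply it by $9/8$, so it is insensitive to the structure of the boundary. Collisions do not affect it either. The quark damping rate is of order $\alpha_s\max(T,\omega)$ up to logarithms [20], which is much smaller than the relevant wave number $\omega/|\xi|$.

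The last term of $Z_p$ is reactive. It reduces $|\mathrm{Im}Z_p|$, so omitting it underestimates $A_p$. Without it, the angular integral (1) gives the emissivity of the quark surface:

$$
\varepsilon_q=G(Z_s)+G(1/Z_s),\qquad
G(Z)=4a\left[1-a\ln\frac{|1+Z|^2}{|Z|^2}+\frac{a^2-c^2}c\arctan\frac c{a+|Z|^2}\right], \tag{19}
$$

where $Z=a+ic$. For $\omega\ll\Lambda$ this tends to $(32/9\sqrt3)(\omega/\Lambda)^{2/3}$.

The absorption by electrons can be calculated to first order in $m_D^2$. This is done in Appendix B. Bending in the mean field contributes

$$
\varepsilon_m=\frac95\,3^{1/6}\,\Gamma\!\left(\tfrac23\right)\mathrm B\!\left(\tfrac12,\tfrac43\right)(\omega H)^{-5/3}
=4.93\,(\omega H)^{-5/3}, \tag{20}
$$

where $\mathrm B$ is Euler's beta function. The passage of electrons through the quark surface contributes transition radiation,

$$
\varepsilon_t=\frac{2\ln(\omega H)+\ln192+2\gamma_E-8}{(\omega H)^2}, \tag{21}
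$$

where $\gamma_E$ is Euler's constant.

The electrosphere perturbs the wave weakly except in the grazing cone $\eta\lesssim1/\omega H$. This cone accounts for a fraction $O(1/\omega H)$ of $\varepsilon_q$ and of $\varepsilon_m$. The contributions therefore add:

$$
\varepsilon=\varepsilon_q+\varepsilon_m+\varepsilon_t
+O\!\left((\omega H)^{-7/3}\right)+O\!\left(\varepsilon_q/\omega H\right). \tag{22}
$$

### 3.3 Intermediate frequencies

Neglect $m_e$ and use the profile (5). Conservation of $p_\parallel$ gives $\sqrt{1-u^2}=z/R$ with constant $R$. The orbits are therefore circles of radius $R$ centred on the plane $z=0$, traversed at unit speed.

Neither these orbits nor $m_D^2=6/z^2$ contains $\alpha$ or $\mu_0$. In the variable $\omega z$, Eq. (3) and Maxwell's equations have no parameters except $\theta$. Above a perfect mirror, it follows that

$$
A_{s,p}=A_{s,p}(\theta,\omega H),\qquad F/F_{bb}=\text{a function of }TH\text{ alone}.
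$$

The factor $\alpha$ in the emission probability is cancelled exactly by the number of radiating electrons. This is why a process of first order in $\alpha$ gave a flux comparable to $F_{bb}$ in [6]. It also shows that for $\omega H\lesssim1$ no small parameter supports the local and optically thin approximations at generic angles.

A small parameter does exist at grazing incidence, $\eta\ll\min(1,1/\omega H)$. The wave then turns back at $\omega z\sim1/\eta\gg1$. There the formation zone has a vertical extent $z(\omega z)^{-2/3}\ll z$, so the response is local. By Appendix B, it consists of a squared photon mass $m_D^2/2$ and a small absorption coefficient $\kappa$.

The field amplitude obeys $\psi''+(\omega^2\eta^2-3/z^2)\psi=0$. For unit incident amplitude, the solution that decays towards the star is $\psi=\sqrt{2\pi x}\,J_\nu(x)$, with $x=\omega\eta z$ and $\nu=\sqrt{13}/2$. The absorptivity is $A=\eta^{-1}\int\kappa|\psi|^2dz$. We use Eq. (B.3) and the Weber–Schafheitlin integral

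$$
\int_0^\infty x^{-5/3}J_\nu^2(x)\,dx=
\frac{\Gamma(5/3)\,\Gamma(\nu-1/3)}{2^{5/3}\,\Gamma^2(4/3)\,\Gamma(\nu+4/3)}=0.1388 .
$$

To leading order in $\eta$, for massless electrons,

$$
A_s=1.06\,\eta^{2/3},\qquad A_p=3A_s . \tag{23}
$$

This limb law is independent of frequency, $\mu_0$ and $\alpha$.

## 4. Numerical results and discussion

All numbers below are hand evaluations of the formulas above.

**Cold stars.** For realistic $b$ the saturation of $A_p$ at large angles matters, and the asymptotic law (15) is too large by a factor of about two. We therefore use the full Eq. (14). The Planck average is taken with the two-point Gauss rule in the variable $\omega^{2/3}$,

$$
F/F_{bb}\approx0.615\,\varepsilon(2.22\,T)+0.385\,\varepsilon(6.40\,T).
$$

| $T$ (eV) | 50 | 100 | 200 |
|---|---|---|---|
| $v_c$ at $\omega=3.8T$ | 0.036 | 0.056 | 0.089 |
| $\alpha/v_c$ | 0.21 | 0.13 | 0.08 |
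| $F/F_{bb}$ from Eq. (14) | 0.09 | 0.12 | 0.16 |
| $F/F_{bb}$ from collisions [8] | $4.7\times10^{-6}$ | $5.6\times10^{-6}$ | $6.6\times10^{-6}$ |

The allowed range of $C$ moves our values by about 5%. From the size of the expansion parameters we expect further corrections of a few tens of percent, although this is an estimate and not a bound.

The flux exceeds the collisional one by a factor of about $2\times10^4$. A star of radius 10 km at $T=100$ eV has a local luminosity of about $1.6\times10^{32}$ erg/s. This value does not depend on $\mu_0$ or on the quark phase, provided that there is an electrosphere above a reflecting surface.

The star therefore does not become dark as predicted in [7]. That calculation uses the ultrarelativistic Debye mass down to $\mu=m_e$, where it is still finite. The true plasma frequency decreases continuously to zero with height, so there is no lowest emitted frequency. For example, at $T=10$ keV one has $\omega_*\approx3$ keV. Well below this energy Eq. (16) gives $\varepsilon\approx0.2$–$0.3$, whereas [7] finds no emission below 40 keV.

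The neglect of the magnetic field is a real restriction at these frequencies. The cyclotron energy, which is 11.6 eV at $10^9$ G, must be small compared with $\omega$.

**Hot stars.** We take $\omega_p^q=20$ MeV and $\mu_0=10$ MeV, values used in [6]. Then $\Lambda=30.7$ MeV and $H=2.54$ MeV$^{-1}$.

| $\omega$ (MeV) | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $\omega H$ | 5.1 | 7.6 | 10.2 | 12.7 |
| mean field, $\varepsilon_m$ | 0.33 | 0.17 | 0.10 | 0.07 |
| transition radiation, $\varepsilon_t$ | 0.06 | 0.04 | 0.03 | 0.02 |
| quark surface, $\varepsilon_q$ | 0.21 | 0.24 | 0.27 | 0.28 |

The expansion parameters are again only moderately small. The remainders in (22) may be comparable to $\varepsilon_t$, and electron recoil begins to affect $\varepsilon_m$ and $\varepsilon_t$ in the last columns. The parameter $|\xi|$ lies between 0.16 and 0.30.

The quark surface is more than a thousand times brighter than the estimates of [3], which count radiation in quark collisions but not in the reflection of quarks from the boundary. It overtakes the mean field term at $\omega\approx2.5$ MeV. At $T=1$ MeV about 70% of the Planck flux lies above this energy. Thus the quark surface is the largest source over most of the spectrum already at the upper end of the temperature range of [6].

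For $\mu_0=20$ MeV the crossing moves to about 4.5 MeV. For $\mu_0=50$–$60$ MeV, as found in [7], temperatures up to 1 MeV belong to the regime of Sec. 3.3.

We have not calculated the angle-integrated emissivity between a few keV and $\omega\sim$ several $H^{-1}$. This requires a numerical solution of Eq. (3) with Maxwell's equations. For $T$ of a few hundred keV, the value found in [6] remains the available estimate.

## 5. Conclusion

We have expressed the photon flux of a bare quark star through the collisionless absorptivity of its surface. Mean field bremsstrahlung is recovered as one term of the high-frequency expansion, and it is not the leading mechanism at either end of the spectrum.

At low temperatures the plasma resonance of the nonrelativistic electrosphere gives $F\propto\alpha^{-1/3}T^{14/3}m_e^{-2/3}$. Variational bounds fix the coefficient to within 8%. This replaces the exponential decline found by extrapolating the relativistic rate. At MeV energies the quark surface radiates about a quarter of the black body intensity. Calculations of the cooling and detectability of bare quark stars should include both contributions.

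## Appendix A. Bounds on $C$ and $C'$

Choose units in which $s=1$ and $z_s=1$, so that $d$ equals the constant sought. Since $\chi$ is symmetric and nonnegative, the solution of (11) minimizes

$$
J[E]=\int_0^\infty\left[(1-E)^2+E\,\chi E\right]dz . \tag{A.1}
$$

At the minimum $\chi E=1-E$, and hence $\min J=d$. We bound this minimum from both sides by the complementary variational method familiar from transport theory.

**Upper bound.** Dropping $\Omega'^2$ in (10) and using (4) gives $\int E\chi E\,dz\le\int\omega_p^2E^2dz$. Pointwise minimization then gives

$$
d\le\int_0^\infty\frac{\omega_p^2\,dz}{1+\omega_p^2}. \tag{A.2}
$$

This equals $\pi/3$ for $\omega_p=z^{-3}$, and $\pi/2$ for $\omega_p=z^{-1}$.

**Lower bound.** The kernel in (10) is the inverse of the positive operator $1-\partial_t^2$. For any real function $g(t)$ on each orbit, with $-\infty<t<\infty$, completing the square gives

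$$
\int E\chi E\,dz\ge2\int EP_g\,dz-N,\qquad
P_g=m_D^2\langle v_zg\rangle,\qquad
N=\int d\Phi\int dt\,(g^2+\dot g^2).
$$

Also $(1-E)^2+2EP_g\ge2P_g-P_g^2$. Adding these inequalities and optimizing the normalization of $g$, we obtain

$$
d\ge\frac{\left(\int P_g\,dz\right)^2}{\int P_g^2\,dz+N}. \tag{A.3}
$$

*Degenerate layer.* Here $v=z^{-2}/\sqrt{10}$. Label the orbits by $\lambda=(1-u^2)/z^4$, which is proportional to $p_\parallel^2$. Then

$$
d\Phi=\frac{3\sqrt{10}}4\,d\lambda,\qquad
dt=\frac{\sqrt{10}\,z^2dz}{u},\qquad
\dot u=-\frac{2\lambda z}{\sqrt{10}} .
$$

During the flight, $|t|<t_0$, take $g=2u\rho(\lambda)/3\sqrt{10}$. Continue it outside the flight in proportion to $e^{-(|t|-t_0)}$. Then

$$
P_g=\int_0^{z^{-4}}\rho\,\sqrt{1-\lambda z^4}\,d\lambda ,
$$

$$
N=\frac1{3\sqrt{10}}\int_0^\infty\rho^2\left[\frac{\sqrt{10}}2\,\mathrm B\!\left(\tfrac34,\tfrac32\right)\lambda^{-3/4}+2+\frac2{\sqrt{10}}\,\mathrm B\!\left(\tfrac54,\tfrac12\right)\lambda^{3/4}\right]d\lambda .
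$$

The three terms come from $\int u^2dt$, the two exponential tails, and $\int\dot u^2dt$. Their coefficients are $1.5155$, $2$ and $1.1056$.

Choose $\rho=(8/\pi)\lambda^{1/2}(1+\lambda)^{-3}$. Euler's integral gives $P_g=(1+z^4)^{-3/2}$, so

$$
\int P_g\,dz=\tfrac14\mathrm B\!\left(\tfrac14,\tfrac54\right)=0.9270,\qquad
\int P_g^2\,dz=\tfrac14\mathrm B\!\left(\tfrac14,\tfrac{11}4\right)=0.7289 .
$$

Further, $\int\rho^2\lambda^kd\lambda=(64/\pi^2)\,\mathrm B(2+k,4-k)$. For $k=-3/4,\,0,\,3/4$ this is $0.8124,\ 0.3242,\ 0.2216$. Hence $N=0.2240$, and (A.3) gives

$$
C\ge\frac{0.9270^2}{0.7289+0.2240}>0.90 .
$$

*Boltzmann layer.* Here $\langle v_z^2\rangle=1/2$, $\langle v_z^4\rangle=3/4$ and $\dot v_z=-1/z$. Take $g=v_zz^2Q(z)$, which vanishes at both ends of the flight. Then $P_g=Q$ and $\dot g=v_z^2(z^2Q)'-zQ$. After one integration by parts,

$$
N=\int_0^\infty\left[(z^2+2)Q^2+\tfrac32z^2Q'^2\right]dz .
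$$

For $Q=(1+z^2/l^2)^{-1}$ the right side of (A.3) is $\pi l/(l^2+15/4)$. Its maximum over $l$ is $\pi/\sqrt{15}$.

## Appendix B. Absorption by relativistic electrons

To first order in $m_D^2$, the field above a mirror is the sum of an incident and a reflected plane wave of unit amplitude. The absorptivity is $\eta^{-1}\mathrm{Re}\int\mathbf j\cdot\mathbf E^*dz$. By (3), this involves pairs of points $\mathbf r_\pm$ on one orbit. We label a pair by its time separation $\tau$ and by the height and velocity at the middle time.

One wave, with direction $\mathbf n$ and polarization $\mathbf e$, contributes

$$
\frac1\eta\,\mathrm{Re}\int dz\,m_D^2\int_0^\infty K\,d\tau,\qquad
K=\left\langle(\mathbf e\cdot\mathbf v_+)(\mathbf e\cdot\mathbf v_-)\,
e^{i\omega\tau-i\omega\mathbf n\cdot(\mathbf r_+-\mathbf r_-)}\right\rangle . \tag{B.1}
$$

Both points must lie above the quark surface.

Write $K=K_0+\Delta K$, where $K_0$ refers to straight orbits. One finds $\int K_0\,d\tau=i/2\omega$. This gives the squared photon mass $m_D^2/2$ and no absorption.

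The term $\Delta K$ comes from small angles $\vartheta$ between $\mathbf v$ and $\mathbf n$. On a circle $\mathbf r_+-\mathbf r_-=2R\sin(\tau/2R)\,\mathbf v$, with $R=z/\sin\theta$. The phase in (B.1) is therefore $\omega\tau\vartheta^2/2+\beta\tau^3$, with $\beta=\omega/24R^2$. After azimuthal averaging the prefactor is $\vartheta^2/2-\delta\,\tau^2/4R^2$, where $\delta=0$ for s and $\delta=1$ for p polarization. Gaussian integration gives

$$
\Delta K=-\frac{(1+6i\delta\beta\tau^3)\,e^{i\beta\tau^3}-1}{2\omega^2\tau^2}. \tag{B.2}
$$

The relevant scales are $\vartheta\sim\tau/R\sim(\omega R)^{-1/3}$. Terms odd in the angle integrate to zero, so the relative error is $O((\omega R)^{-2/3})$.

**Volume term.** Integration of (B.2) gives the absorption coefficient

$$
\kappa=m_D^2\,\mathrm{Re}\int_0^\infty\Delta K\,d\tau
=(1+2\delta)\,\frac{\sqrt3\,\Gamma(2/3)}{4\cdot24^{1/3}}\,\frac{m_D^2}\omega
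\left(\frac{\sin\theta}{\omega z}\right)^{2/3}. \tag{B.3}
$$

The two waves give $A=(2/\eta)\int_H^\infty\kappa\,dz$, and Eq. (1) then gives (20).

As a check, the spectrum of [6] for soft photons and zero masses is $dP/d\omega\,dL=2\alpha|\mathrm{Ai}'(0)|(\omega R)^{-2/3}$. By detailed balance it corresponds to a numerical factor $\pi|\mathrm{Ai}'(0)|/4=0.2033$ in (B.3), which is the same as ours.

**Surface term.** The restriction on $\mathbf r_\pm$ removes a slab of thickness $|v_z|\tau/2$ from the $z$ integral in (B.1). In this slab we may put $m_D^2=6/H^2$, with relative error $O((\omega H)^{-1/3})$. To treat $K_0$ and $\Delta K$ separately, we insert a factor $e^{-\sigma\omega\tau}$ and let $\sigma\to0$.

For $K_0$, put $r=1-\mathbf n\cdot\mathbf v$. The polarization sum is $r(2-r)$, and $\langle|v_z|\rangle=1/2$. The two waves contribute to $\varepsilon$

$$
\frac{m_D^2}{4\omega^2}\,\mathrm{Re}\int_0^2\frac{r(2-r)\,dr}{(r+i\sigma)^2}
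=\frac{m_D^2}{2\omega^2}\left(\ln\frac2\sigma-2\right). \tag{B.4}
$$

For $\Delta K$ one has $|v_z|=\eta$. Its contribution to $A$ is

$$
-m_D^2\,\mathrm{Re}\int_0^\infty\tau\,\Delta K\,e^{-\sigma\omega\tau}d\tau
=\frac{m_D^2}{2\omega^2}\left[\ln\frac{\sigma\omega}{\beta^{1/3}}+\frac23\gamma_E-2\delta\right].
$$

The angular integral and polarization sum in (1) turn this into

$$
\frac{m_D^2}{2\omega^2}\left[\ln\sigma+\frac13\ln(24\omega^2H^2)+\frac23\gamma_E-\frac23\right]. \tag{B.5}
$$

It remains to consider the interference of the two waves. In the volume it oscillates, and at this order it survives only at the ends of an orbit. There each wave contributes $\pm i\,\mathbf e\cdot\mathbf v/[\omega(1-\mathbf n\cdot\mathbf v)]$ to $W$. Let $\bar{\mathbf v}$ be the mirror image of $\mathbf v$. After the polarization sum, the cross term is proportional to the standard soft-photon integral

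$$
\int\frac{d\Omega_{\mathbf n}}{4\pi}\,
\frac{\mathbf v\cdot\bar{\mathbf v}-(\mathbf n\cdot\mathbf v)(\mathbf n\cdot\bar{\mathbf v})}
{(1-\mathbf n\cdot\mathbf v)(1-\mathbf n\cdot\bar{\mathbf v})}
=-1-\ln\frac{1-\mathbf v\cdot\bar{\mathbf v}}2=-1-\ln u^2 .
$$

The flux of electrons through the surface has weight $u\,du$, and $\int_0^1u\,(1+\ln u^2)\,du=0$. The interference therefore does not contribute to $\varepsilon$.

In the sum of (B.4) and (B.5) the regulator $\sigma$ cancels. With $m_D^2/2\omega^2=3/(\omega H)^2$, the sum is Eq. (21).

## References

1. E. Witten, Phys. Rev. D **30**, 272 (1984).
2. C. Alcock, E. Farhi and A. Olinto, Astrophys. J. **310**, 261 (1986); C. Kettner, F. Weber, M. K. Weigel and N. K. Glendenning, Phys. Rev. D **51**, 1440 (1995).
3. T. Chmaj, P. Haensel and W. Słomiński, Nucl. Phys. B (Proc. Suppl.) **24**, 40 (1991); K. S. Cheng and T. Harko, Astrophys. J. **596**, 451 (2003).
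4. V. V. Usov, Phys. Rev. Lett. **80**, 230 (1998).
5. P. Jaikumar, C. Gale, D. Page and M. Prakash, Phys. Rev. D **70**, 023004 (2004); T. Harko and K. S. Cheng, Astrophys. J. **622**, 1033 (2005); J.-F. Caron and A. R. Zhitnitsky, Phys. Rev. D **80**, 123006 (2009).
6. B. G. Zakharov, JETP **112**, 63 (2011), arXiv:1007.4697; Phys. Lett. B **690**, 250 (2010).
7. M. Prakapenia and G. Vereshchagin, arXiv:2609.34820.
8. M. M. Forbes and A. R. Zhitnitsky, Phys. Rev. D **78**, 083505 (2008).
9. L. Van Waerbeke, arXiv:2603.15585.
10. R. X. Xu, arXiv:astro-ph/0302165.
11. V. V. Flambaum and I. B. Samsonov, arXiv:2203.14459.
12. N. G. Denisov, Sov. Phys. JETP **4**, 544 (1957); V. L. Ginzburg, *The Propagation of Electromagnetic Waves in Plasmas* (Pergamon, 1970).
13. P. J. Feibelman, Prog. Surf. Sci. **12**, 287 (1982).
14. N. A. Mortensen et al., arXiv:2103.00162.
15. J. A. Ball, J. A. Wheeler and E. L. Firemen, Rev. Mod. Phys. **45**, 333 (1973).
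16. G. E. H. Reuter and E. H. Sondheimer, Proc. R. Soc. A **195**, 336 (1948).
17. K. L. Kliewer and R. Fuchs, Phys. Rev. **172**, 607 (1968).
18. V. V. Goloviznin, A. M. Snigirev and G. M. Zinovjev, JETP Lett. **98**, 61 (2013).
19. S. M. Rytov, Yu. A. Kravtsov and V. I. Tatarskii, *Principles of Statistical Radiophysics*, Vol. 3 (Springer, 1989).
20. C. Manuel, Phys. Rev. D **53**, 5866 (1996); M. Le Bellac and C. Manuel, Phys. Rev. D **55**, 3215 (1997); M. Le Bellac, *Thermal Field Theory* (Cambridge University Press, 1996).
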